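# The Marginal Kinetic Bohm Criterion and Sheath Formation in the Tonks–Langmuir Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary Vlasov–Poisson system for a plasma that is sustained by ionization between two absorbing walls. No ion distribution is prescribed at the entrance of the sheath. For the cold source and for every symmetric unimodal source, we prove that solutions exist for all Debye lengths $\varepsilon$ and all negative wall voltages. If the voltage is large enough, then along subsequences $\varepsilon\to0$ arbitrary solutions split into a quasi-neutral presheath and a sheath, and the ions passing between them satisfy the kinetic Bohm criterion *with equality*. For Maxwellian sources of any temperature, the limit is unique, the threshold voltage for sheath formation is identified, and the matched approximation is justified uniformly. The distance from the wall to the sheath edge is exactly of order $\varepsilon^{8/9}$ for the cold source and $\varepsilon^{6/7}$ for a warm Maxwellian source.

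*Keywords:* Vlasov–Poisson system, Plasma–sheath transition, Bohm criterion, Quasi-neutral limit.

*2020 Mathematics Subject Classification:* 35Q83, 35B25, 45G10, 76X05.

## 1 Introduction

This paper aims to derive the Bohm criterion from the equations of a bounded plasma. Next to an absorbing wall, a plasma develops a thin, positively charged layer, the *sheath*. The normalized distribution $f_\infty$ of the ions entering this layer must obey the *kinetic Bohm criterion*
$$\int\xi^{-2}f_\infty(\xi)\,d\xi\le1, \tag{1.1}$$
where $\xi$ is the velocity normal to the wall.

Suzuki and Takayama [16] solved the Vlasov–Poisson system on a half-line with $f_\infty$ as a datum, and proved that (1.1) is necessary for solvability. In a real discharge, however, $f_\infty$ is produced by the plasma itself. A central assertion of sheath theory is that the plasma accelerates its ions exactly to the threshold, so that (1.1) holds *with equality*; see Riemann [12]. The half-line problem cannot decide this, because it leaves out the region where the ions are born.

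The basic model containing that region is due to Tonks and Langmuir [18]. In dimensionless form it reads
$$\xi\partial_xf+\phi'\partial_\xi f=\sigma e^{-\gamma\phi}s(\xi),\qquad 0<x<1,\ \xi\in\mathbb R, \tag{1.2a}$$
$$\varepsilon^2\phi''=\rho-e^{-\phi},\qquad \rho:=\int_{\mathbb R}f\,d\xi, \tag{1.2b}$$
$$f(0,\xi)=0\quad(\xi>0),\qquad f(1,\xi)=f(1,-\xi), \tag{1.2c}$$
$$\phi(0)=\phi_b,\qquad\phi(1)=\phi'(1)=0. \tag{1.2d}$$
The wall is $x=0$, and $x=1$ is the midplane of a symmetric discharge. The function $f$ is the ion distribution integrated over the tangential velocities, $-\phi$ is the electrostatic potential, and $\varepsilon$ is the Debye length. Ions are born with the velocity law $s$. The exponent $\gamma\ge0$ equals $0$ for a uniform source and $1$ for ionization by electron impact. The ionization rate $\sigma>0$ is an unknown eigenvalue, which balances creation against loss to the wall.

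Let us review what is known. For the cold source $s=\delta_0$, Harrison and Thompson [10] solved the equation with $\varepsilon=0$ by Abel inversion. Benilov and Almeida [4] showed that the Bohm equality is a consequence of that equation. Bissell and Johnson [5] treated the equation with $\varepsilon=0$ for a Maxwellian source. The two-scale structure was described by Caruso and Cavaliere [6], and the intermediate scales were predicted by formal matching; see [12, 13]. The status of (1.1) has also been disputed, because the integral diverges for the actual distribution when $\varepsilon>0$; see [1, 7].

On the rigorous side, Slemrod and Sternberg [15] justified the quasi-neutral limit of the fluid version of (1.2) up to the sonic point, and Slemrod [14] studied the Painlevé equation of the fluid transition layer. Boundary layers of the Euler–Poisson system with supersonic outflow were justified in [8]. For the Vlasov–Poisson system, the quasi-neutral limit without walls was treated in [9], and the dynamics of sheaths with prescribed incoming ions in [2, 3, 17]. To our knowledge, the limit $\varepsilon\to0$ in (1.2) has not been justified for any source, and no existence theorem is available for warm sources.

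The main difficulty is that warm ions are born moving in both directions. The density at a point therefore depends on the whole potential, and the position of the sheath edge is a free boundary. As in [18], we take the potential as the independent variable. We then show that the limit is a complementarity problem: the field energy $w$ is nonnegative, and it vanishes wherever ions are born. The inequality (1.1) expresses $w\ge0$ on the sheath side of the free boundary. Equality comes from the vanishing of $w$ on the plasma side, like the smooth fit in an obstacle problem. The sharp scales follow from a monotonicity estimate in the spirit of variational inequalities [11].

Section 2 states the results. Section 3 proves solvability, and Section 4 derives the Bohm equality. Section 5 treats Maxwellian sources and the transition layer.

**Notation.** We set $b:=\phi_b$ and $S(t):=e^{-\gamma t}$. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\varepsilon$, of the solution, and of the running variables, and $A\asymp B$ if $A\lesssim B\lesssim A$. Weak convergence of measures is tested against bounded continuous functions. The total mass of $\mu$ is $|\mu|$.

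## 2 Main Results

Throughout, $\phi_b>0$ and $\gamma\ge0$. The source is either *cold*, $s=\delta_0$, or *warm*, meaning that $s$ is an even probability density which is nonincreasing in $|\xi|$.

**Definition 2.1.** A triple $(\sigma,f,\phi)$ is a solution of (1.2) if the following hold.

(i) $\sigma>0$, $0\le f\in L^1((0,1)\times\mathbb R)$, and $\phi\in W^{2,1}(0,1)$.

(ii) The equation (1.2b) holds a.e., and (1.2d) holds.

(iii) For all $\psi\in C^1_0([0,1]\times\mathbb R)$ with $\psi(0,\xi)=0$ for $\xi\le0$ and $\psi(1,\xi)=\psi(1,-\xi)$,
$$\iint f\,(\xi\partial_x\psi+\phi'\partial_\xi\psi)\,d\xi dx+\sigma\iint S(\phi)\psi\,s(d\xi)dx=0. \tag{2.1}$$

Monotonicity of $\phi$ is not part of the definition.

### 2.1 General Sources

**Theorem 2.2.** *For every $\varepsilon>0$ and $\phi_b>0$, the problem (1.2) has a solution. For every solution, $\phi$ is strictly decreasing.*

Below, $f(x,\cdot)$ is defined for every $x$ by the formula (3.2).

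**Theorem 2.3.** *There is a constant $\phi^\sharp$, depending only on $s$, with the following property. Let $\phi_b>\phi^\sharp$, and let $(\sigma_\varepsilon,f_\varepsilon,\phi_\varepsilon)$ be any sequence of solutions with $\varepsilon\to0$. Then there are a subsequence, numbers $\sigma_*>0$ and $\phi_*\in(0,\phi^\sharp]$, and a function $0\le f_*\in L^1(\mathbb R)$ vanishing for $\xi>0$, such that the following hold.*

*(i) (Presheath) $\sigma_\varepsilon\to\sigma_*$, and $\phi_\varepsilon$ converges a.e. to a nonincreasing function $\phi_p$ with $\phi_p(0+)=\phi_*$. Moreover, $\rho_\varepsilon\to e^{-\phi_p}$ in distributions.*

*(ii) (Sheath edge) If $x_\varepsilon\to0$ and $x_\varepsilon/\varepsilon\to\infty$, then $\phi_\varepsilon(x_\varepsilon)\to\phi_*$ and $|\xi|f_\varepsilon(x_\varepsilon,\xi)\to|\xi|f_*(\xi)$ weakly.*

*(iii) (Marginal Bohm criterion)*
$$\int f_*\,d\xi=\int\xi^{-2}f_*\,d\xi=e^{-\phi_*}. \tag{2.2}$$

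*(iv) (Sheath) $\phi_\varepsilon(\varepsilon y)\to\Phi(y)$ locally uniformly for $y\ge0$, where $\Phi$ is the decreasing solution of*
$$\Phi''=\int\frac{|\xi|f_*(\xi)\,d\xi}{\sqrt{\xi^2+2(\Phi-\phi_*)}}-e^{-\Phi},\qquad\Phi(0)=\phi_b,\quad\Phi(\infty)=\phi_*. \tag{2.3}$$
*For each $y$, with $a=\sqrt{2(\Phi(y)-\phi_*)}$, we have $|\xi|f_\varepsilon(\varepsilon y,\xi)\to|\xi|f_*(-\sqrt{\xi^2-a^2})\mathbf 1_{\{\xi<-a\}}$ weakly.*

Thus $f_\infty:=e^{\phi_*}f_*$ has unit mass and satisfies (1.1) with equality. After rescaling $y$ by the local Debye length, the limit in (iv) is the solution of [16, Theorem 2.2 (ii)]. So the discharge always selects the borderline case of that theorem.

The order of limits matters. For $\varepsilon>0$ and $0<x<1$, the formulas (3.2) and (3.4) show that $f_\varepsilon(x,\cdot)$ is bounded below near $\xi=0-$. Hence $\int\xi^{-2}f_\varepsilon\,d\xi=\infty$, and (2.2) is a property of the limit only.

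### 2.2 Maxwellian Sources

Let $M_T(\xi)=(2\pi T)^{-1/2}e^{-\xi^2/2T}$ for $T>0$, and $M_0=\delta_0$.

**Theorem 2.4.** *Let $s=M_T$ with $T\ge0$. There is a number $\phi_*>0$, depending only on $T$, such that the following hold for every family of solutions as $\varepsilon\to0$.*

*(i) If $\phi_b\le\phi_*$, no sheath forms: $\varepsilon\|\phi_\varepsilon'\|_{L^\infty}\to0$.*

*(ii) If $\phi_b>\phi_*$, Assertions (i)–(iv) of Theorem 2.3 hold without extracting a subsequence. The limits do not depend on the family, and $f_*$ depends only on $T$.*

*(iii) Let $\phi_b>\phi_*$, and define $d_\varepsilon$ by $\phi_\varepsilon(d_\varepsilon)=\phi_*$. For small $\varepsilon$,*
$$d_\varepsilon\asymp\varepsilon^{p},\qquad\sup_{0\le x\le1}\big|\phi_\varepsilon(x)-\phi_p(x)-\Phi(x/\varepsilon)+\phi_*\big|\lesssim\varepsilon^{q}, \tag{2.4}$$
*where $(p,q)=(8/9,\,4/9)$ if $T=0$, and $(p,q)=(6/7,\,4/7)$ if $T>0$.*

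For $T=0$, the number $\phi_*$ is the classical value $0.854\ldots$ of [10]. We do not prove uniqueness for fixed $\varepsilon$, and none of the results requires it. Nor do we identify the profile inside the transition layer.

## 3 Solvability

### 3.1 Reduction to an Integral Equation

Let $\nu$ be the image of $s$ under $\xi\mapsto\xi^2/2$. Set $k(y)=(2y)^{-1/2}$ for $y>0$ and $k(y)=0$ otherwise. Define
$$K(t):=\int k(t+z)\,\nu(dz)\quad(t\ne0),\qquad K(0):=\infty .$$
For $t>0$ we have
$$K(t)=\int\frac{s(d\xi)}{\sqrt{\xi^2+2t}},\qquad K(-t)=\int_{\mathbb R}\frac{s(\sqrt{u^2+2t})}{\sqrt{u^2+2t}}\,du,$$
where $K(-t)=0$ in the cold case. Hence $K$ is continuous away from $0$, and $K(0+)=\infty$. On $t>0$, the functions $K(\pm t)$ are nonincreasing, $\sqrt t\,K(t)$ is nondecreasing, and $K(-t)\le K(t)$. Since $K$ is an average of translates of $k$,
$$\int_JK\,dt\le\sqrt{2|J|}\quad\text{for every interval }J. \tag{3.1}$$

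For a measure $\mu$ on $[0,b]$ and an interval $J$, let $F_J$ be the image of $\mu|_J\otimes\nu$ under $(t,z)\mapsto t-z$. Put $F:=F_{[0,b]}$. If $\mu$ has no atoms, then $n:=K*\mu=k*F$.

**Lemma 3.1.** *Let $(\sigma,f,\phi)$ be a solution. Then $\phi$ is strictly decreasing. Let $\mu$ be the image of $\sigma S(\phi)dx$ under $\phi$. Then $F$ has a density, and with $E=\phi(x)-\xi^2/2$,*
$$f(x,\xi)=\begin{cases}\tfrac12F_{[\phi(x),b]}(E),&\xi>0,\\[2pt] F(E)-\tfrac12F_{[\phi(x),b]}(E),&\xi<0.\end{cases} \tag{3.2}$$
*In particular $\rho=n(\phi)$.*

*Conversely, let $\phi\in C^1$ decrease strictly from $b$ to $0$, and let $\sigma>0$. If $F$ has a density and $n(\phi)\in L^1(0,1)$, then (3.2) satisfies (2.1).*

*Proof.* Suppose that $\phi(x_1)<\ell<\ell'<\phi(x_2)$ for some $x_1<x_2$. Let $J$ be the component of $\{\phi>\ell\}$ containing $x_2$. Take $\psi=\mathbf 1_J(x)\theta(E)$, where $\theta\ge0$ is smooth and positive exactly on $(\ell',\infty)$. The first term of (2.1) vanishes and the second is positive, which is impossible. Thus $\phi$ is nonincreasing.

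If $\phi$ is constant on an interval, take $\psi=a(x)\theta(\xi/h)$. Here $a\ge0$ is supported in that interval, and $\theta\ge0$ is a cutoff equal to $1$ near $0$. As $h\to0$, the first term of (2.1) is $o(h)$ and the second is $\gtrsim h$. Hence $\phi$ is strictly decreasing.

Write $f_\pm(x,E)=f(x,\pm\sqrt{2(\phi(x)-E)})$, and note that $|\xi|d\xi=dE$. The test functions $a(x)\theta(E)$ with $a(0)=0$ give, by Fubini's theorem,
$$(f_--f_+)(x,E)\,dE=F_{[0,\phi(x)]}(dE)\quad\text{for a.e. }x.$$
Next use $a(x)\theta(E)\mathbf 1_{\{\xi>0\}}$, with $\operatorname{supp}a\subset[0,x_0)$ and $\operatorname{supp}\theta\subset(-\infty,\phi(x_0))$. Since $x_0$ is arbitrary, we get $f_+=\frac12F_{[\phi(x),b]}$ on $\{E<\phi(x)\}$. This proves (3.2). Integration in $\xi$ gives $\rho=(k*F)(\phi)$.

For the converse, set $\psi_\pm(x,E)=\psi(x,\pm\sqrt{2(\phi(x)-E)})$. The first term of (2.1) equals
$$\iint_{E<\phi(x)}(f_+\partial_x\psi_+-f_-\partial_x\psi_-)\,dx\,dE.$$
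In the warm case, $\pm\partial_xf_\pm=\frac\sigma2S(\phi)\nu(\phi-E)$. Integrate by parts in $x$. At $x=0$ we have $f_+=\psi_-=0$, and at the other endpoint $f_+=f_-$ and $\psi_+=\psi_-$. This yields (2.1). In the cold case, $f_+=0$ and $f_-=F(E)$, and the boundary term at the turning point yields (2.1). ∎

For a solution, define $w$ on $[0,b]$ by $w(\phi(x))=\frac12\varepsilon^2\phi'(x)^2$, and put $\eta:=\varepsilon\sigma$. Multiplying (1.2b) by $\phi'$ and integrating, we obtain
$$w(t)=\int_0^t\big(n(\tau)-e^{-\tau}\big)d\tau\ge0,\qquad n=K*\mu. \tag{3.3}$$
By Sard's lemma, $\{w=0\}$ has Lebesgue measure zero. The definition of $\mu$ gives
$$\mu=\eta S(t)\,(2w(t))^{-1/2}dt\quad\text{on }\{w>0\}. \tag{3.4}$$

The next lemma describes the zeros of $w$.

**Lemma 3.2.** *Let $\mu\geq 0$ be a finite measure on $[0,b]$ without atoms such that (3.3) holds on $[0,b]$. Suppose that $w(t_0)=0$ with $0<t_0\le b$. Then $n(t_0)\le e^{-t_0}$. Equality holds if $t_0<b$ and $\int K(|t_0-\tau|)\mu(d\tau)<\infty$.*

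*Proof.* Since $w\ge0$, the mean of $n-e^{-t}$ is nonpositive over $(t_0-h,t_0)$ and nonnegative over $(t_0,t_0+h)$. The first fact and Fatou's lemma give $n(t_0)\le e^{-t_0}$.

For the reverse inequality, put $A_h(y)=h^{-1}\int_0^hK(y+u)du$. If $y>0$ or $y<-2h$, then $A_h(y)\le\sqrt2K(|y|)$. If $-2h\le y<0$, then
$$A_h(y)\le\frac2h\int_0^hK\le4K(h)\le4\sqrt2K(|y|).$$
By dominated convergence, the mean of $n$ over $(t_0,t_0+h)$ tends to $n(t_0)$. ∎

### 3.2 Proof of Theorem 2.2

It remains to construct a solution. Fix $0<h<\varepsilon b$ and set $g_h(w)=(2w_++h^2)^{-1/2}$. For a probability measure $P$ on $[0,b]$ and $\sigma\ge0$, let
$$w_{P,\sigma}(t)=\int_0^t\big(\sigma K*(SP)+\sigma h-e^{-\tau}\big)d\tau .$$
The function $\sigma\mapsto\varepsilon\int_0^bg_h(w_{P,\sigma})dt$ is continuous and nonincreasing. It equals $\varepsilon b/h>1$ at $\sigma=0$, tends to $0$ at infinity, and decreases strictly once it is below $\varepsilon b/h$. So it equals $1$ at a unique $\sigma(P)$.

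By (3.1), the kernel $\int_0^tK(y-\tau)dy$ is continuous in $(t,\tau)$. Therefore $P\mapsto\varepsilon g_h(w_{P,\sigma(P)})dt$ is weakly continuous. The Schauder–Tychonoff theorem gives a fixed point $P_h=\varepsilon g_h(w_h)dt$, with parameter $\sigma_h$.

We derive bounds independent of $h$. The set $\{w_h\le0\}$ has measure at most $h/\varepsilon$, and $w_h'\ge-1$. Hence $w_h\ge-h/\varepsilon$. Let $t_1$ be the median of $P_h$. For $t>t_1$,
$$w_h'(t)\ge\Lambda:=\tfrac12\sigma_hS(b)K(b)-1.$$
If $\Lambda>0$, then $w_h(t)\ge\Lambda(t-t_1)-h/\varepsilon$, and so
$$\tfrac12=P_h([t_1,b])\le\Lambda^{-1}+\varepsilon\sqrt{2b/\Lambda}. \tag{3.5}$$
Thus $\sigma_h\lesssim1+\varepsilon^2$. Furthermore,
$$\sigma_hS(b)\iint K(t-\tau)\,dP_h\,dP_h\le\int(w_h'+e^{-t})\,dP_h\le\varepsilon\sqrt{2w_h(b)_+}+1. \tag{3.6}$$

Along a subsequence $h\to0$, we have $\sigma_h\to\sigma$, $P_h\to P$ weakly, and $w_h\to w$ uniformly. The limit satisfies (3.3) with $\mu=\sigma SP$, and $w(b)\ge0$ forces $\sigma>0$. The kernel $K(t-\tau)+K(\tau-t)$ is lower semicontinuous and infinite on the diagonal. So (3.6) gives
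$$\iint K(|t-\tau|)\,dP\,dP<\infty, \tag{3.7}$$
and $P$ has no atoms. Also $P=\varepsilon(2w)^{-1/2}dt$ on $\{w>0\}$, and $w>0$ a.e. by Fatou's lemma.

Let $\phi$ be the inverse of the continuous, strictly decreasing function $t\mapsto P([t,b])$. For $x_1<x_2$,
$$\int_{x_1}^{x_2}\sqrt{2w(\phi)}\,dx=\int_{\phi(x_2)}^{\phi(x_1)}\sqrt{2w}\,dP=\varepsilon\big(\phi(x_1)-\phi(x_2)\big).$$
Hence $\phi\in C^1$, $\varepsilon\phi'=-\sqrt{2w(\phi)}$, and (1.2d) holds.

On the open set $\{\phi'\neq0\}$, differentiation gives $\varepsilon^2\phi''=n(\phi)-e^{-\phi}$. The right-hand side is integrable on $(0,1)$ by (3.7). Therefore $\phi'$ is absolutely continuous, with $\phi''=0$ a.e. on $\{\phi'=0\}$. By Lemma 3.2 and (3.7), $n(\phi)=e^{-\phi}$ a.e. on the latter set. So the Poisson equation holds a.e.

Finally, we check that $F$ has a density. This is clear for a warm source. For the cold source, suppose that $w(t_0)=0$ with $t_0>0$. Then $w(t_0-u)\le u$, so $\mu$ has density at least a constant times $u^{-1/2}$ at $t_0-u$. This gives $n(t_0)=\infty$, contradicting Lemma 3.2. Thus $w>0$ on $(0,b]$, and $F=\mu$ has a density. Lemma 3.1 now provides $f$. ∎

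## 4 The Quasi-neutral Limit

### 4.1 Compactness

Consider solutions with $\varepsilon\le1$, and denote the associated objects by $\mu_\varepsilon,w_\varepsilon,n_\varepsilon,F_\varepsilon$. From $w_\varepsilon(b)\ge0$ and (3.1), we get $1-e^{-b}\le\sqrt{2b}\,\sigma_\varepsilon$. The argument for (3.5) applies with $h=0$ to the image of $dx$ under $\phi_\varepsilon$, and bounds $\sigma_\varepsilon$ from above. Integrating (1.2b) gives $\int\rho_\varepsilon\,dx\le1+\varepsilon\sqrt{2w_\varepsilon(b)}$. Consequently,
$$\sigma_\varepsilon\asymp1,\qquad w_\varepsilon\lesssim1,\qquad\iint K(t-\tau)\,d\mu_\varepsilon\,d\mu_\varepsilon\lesssim1. \tag{4.1}$$

Along a subsequence, $\sigma_\varepsilon\to\sigma_*$, $\mu_\varepsilon\to\mu\neq0$ weakly, and $w_\varepsilon\to w$ uniformly. We call $(\mu,w)$ a *limit pair*. It satisfies (3.3). As in (3.7), $\mu$ has finite energy and no atoms. Letting $\eta\to0$ in (3.4), we obtain
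$$w=0\quad\text{on }\operatorname{supp}\mu. \tag{4.2}$$

Set $c:=\max\operatorname{supp}\mu\in(0,b]$. By (4.2), Lemma 3.2 and (3.1),
$$|\mu|K(c)\le n(c)\le e^{-c},\qquad1-e^{-c}=\int_0^cn\,dt\le\sqrt{2c}\,|\mu|.$$
Thus $(e^c-1)K(c)\le\sqrt{2c}$. Since $K(c)\ge K(1)c^{-1/2}$ for $c\ge1$, this gives $c\le\phi^\sharp$ with a constant depending only on $s$. In the rest of this section we assume only that $c<b$, and we put $\phi_*:=c$.

### 4.2 A Derivation of the Marginal Bohm Criterion

**Lemma 4.1.** *Let $(\mu,w)$ be a limit pair with $c<b$. Then*
$$n(c)=e^{-c},\qquad I:=\int\big(2(c-E)\big)^{-3/2}F(dE)=e^{-c}.$$
*Moreover, $w'>0$ on $(c,b]$, and $w(t)=o((t-c)^2)$ as $t\to c$.*

*Proof.* The measure $F$ is carried by $(-\infty,c)$. Hence $n=k*F$ is nonincreasing on $[c,\infty)$. Since $w(c)=0$ and $w\ge0$ to the right of $c$, we get $n(c)\ge e^{-c}$. Lemma 3.2 gives the opposite inequality.

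Write $y=c-E>0$. For small $h$ of either sign, (3.3) and $n(c)=e^{-c}$ yield
$$w(c+h)=\int\sqrt{2y}\;R(h/y)\,F(dE)+e^{-c}(e^{-h}-1+h), \tag{4.3}$$
where $R(u):=(1+u)_+^{1/2}-1-u/2$. We have $R\le0$ on $[0,\infty)$, $|R(u)|\le Cu^2$ on $\mathbb R$, and $R(u)/u^2\to-1/8$ as $u\to0$.

Divide (4.3) by $h^2$ and let $h\downarrow0$. Since $w\ge0$, Fatou's lemma gives $I\le e^{-c}$. Now that $I$ is finite, dominated convergence applies for both signs of $h$, and
$$w(c+h)=\tfrac12(e^{-c}-I)h^2+o(h^2).$$
Because $\mu$ has no atoms, $c$ is not isolated in $\operatorname{supp}\mu$. By (4.2), $w(c+h_j)=0$ for a sequence $h_j\uparrow0$. Therefore $I=e^{-c}$.

Finally, let $N(t)=e^tn(t)$. Then $N(c)=1$ and $N'(c+)=e^c(n(c)-I)=0$. For $y>0$,
$$(e^yk(y))''=e^y(2y)^{-5/2}(4y^2-4y+3)>0. \tag{4.4}$$
So $N$ is strictly convex on $[c,\infty)$, and $w'=e^{-t}(N-1)>0$ for $t>c$. ∎

### 4.3 Proof of Theorem 2.3

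The measure $F$ has a density. This is clear for a warm source. For the cold source it is shown in Lemma 5.1, whose proof does not use this subsection. Define $f_*(\xi)=F(c-\xi^2/2)\mathbf 1_{\{\xi<0\}}$. Then Lemma 4.1 is exactly (2.2).

The inverse function of $\phi_\varepsilon$ is $Y_\varepsilon(t)=\sigma_\varepsilon^{-1}\int_t^bS^{-1}d\mu_\varepsilon$. It converges uniformly to
$$Y_p(t):=\sigma_*^{-1}\int_t^bS^{-1}d\mu,$$
which is positive exactly for $t<c$. Hence $\phi_\varepsilon$ converges to the generalized inverse $\phi_p$ of $Y_p$ at its points of continuity, and $\phi_p(0+)=c$. By (4.1), $\varepsilon^2\phi_\varepsilon'\to0$ uniformly. Assertion (i) now follows from (1.2b).

On compact subsets of $(c,b]$ we have $w>0$, so
$$\varepsilon^{-1}Y_\varepsilon(t)=\int_t^b(2w_\varepsilon)^{-1/2}d\tau\longrightarrow\int_t^b(2w)^{-1/2}d\tau$$
uniformly. By Lemma 4.1, the last integral diverges as $t\downarrow c$. Its inverse function $\Phi$ is thus defined on $[0,\infty)$ and solves $\Phi''=n(\Phi)-e^{-\Phi}$, which is (2.3). This proves the convergence of the potential in (iv). Since $Y_\varepsilon(t)\to Y_p(t)>0$ for $t<c$ and $Y_\varepsilon(t)=O(\varepsilon)$ for $t>c$, we also get $\phi_\varepsilon(x_\varepsilon)\to c$ in (ii).

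For the distributions we use (3.2). In both (ii) and (iv), the point $x$ tends to $0$. So the term $F_{[\phi(x),b]}$, whose mass is at most $\sigma_\varepsilon x$, disappears. Since $|\xi|d\xi=dE$, $F_\varepsilon\to F$ weakly, and $F$ has no atoms, the stated limits follow. ∎

## 5 Maxwellian Sources

Let $s=M_T$. For $T>0$, we have $\nu(z)=(\pi Tz)^{-1/2}e^{-z/T}$. Set
$$\beta:=1\quad(T=0),\qquad\beta:=\tfrac12\quad(T>0),\qquad\kappa:=\tfrac32-\beta .$$

### 5.1 Structure of the Presheath

**Lemma 5.1.** *Every limit pair satisfies $\operatorname{supp}\mu=[0,c]$, and so $w=0$ on $[0,c]$. Suppose that $c<b$. Then $\mu$ has a density in $C((0,c])\cap C^1((0,c))$, and*
$$-\mu'(t)\gtrsim(c-t)^{\beta-1}\ \text{ on }(0,c),\qquad\mu(t)\asymp(c-t)^\beta\ \text{ on }[c/2,c]. \tag{5.1}$$
*Moreover, $n=e^{-t}$ at every point of $(0,c]$. If $w$ is extended to all $t\geq0$ by (3.3), then for every $b'>c$,*
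$$w'(t)\asymp(t-c)^{3/2},\qquad w(t)\asymp(t-c)^{5/2}\quad\text{on }[c,b']. \tag{5.2}$$

*Proof.* *Step 1: the support.* By (4.4), $e^tK(t)$ is strictly convex on $t>0$. On $t<0$ it vanishes if $T=0$. If $T>0$, it is convex and strictly increasing there, because $K(t)=\int k(y)\nu(y-t)dy$ and $\nu$ is convex and decreasing.

Let $(a,a')$ be a component of $(0,c)\setminus\operatorname{supp}\mu$. Then $w(a)=w(a')=0$, and $N=e^tn$ is convex on $(a,a')$. Since $w\ge0$, we have $N(a'-)\le1$. If $a>0$, then $N$ is strictly convex, and $N(a+)=N(a)\le1$ by Lemma 3.2. If $a=0$, then $N$ is zero or strictly increasing. In either case $N<1$, that is, $w'<0$ on $(a,a')$. This is a contradiction. Hence $\operatorname{supp}\mu=[0,c]$, and $n=e^{-t}$ a.e. on $(0,c)$.

*Step 2: Abel inversion.* Let $c<b$. On $t<0$, the function $n$ vanishes if $T=0$. If $T>0$, it is smooth and increasing there and decays exponentially at $-\infty$. Fatou's lemma gives $n(0-)\le1$.

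Let $\tilde n=n$ on $t<0$ and $\tilde n=e^{-t}$ on $t>0$. Then
$$m:=\tilde n'+\tilde n=(n'+n)\mathbf 1_{\{t<0\}}dt+(1-n(0-))\delta_0$$
is a nonzero, nonnegative, finite measure on $(-\infty,0]$. Since $k*k=\frac\pi2\mathbf 1_{\{t>0\}}$, we have $F=\frac2\pi(k*\tilde n)'$ on $(0,c)$. Therefore
$$F'+F=-U\quad\text{on }(0,c),\qquad U(t):=\frac2\pi\int\big(2(t-y)\big)^{-3/2}m(dy).$$
The function $U$ is smooth, positive and decreasing on $(0,\infty)$. So $F$ is smooth on $(0,c]$, and $I<\infty$ in Lemma 4.1 forces $F(c)=0$. Thus
$$F(t)=\int_t^ce^{\tau-t}U(\tau)d\tau,\qquad-F'=F+U\ge U(c)>0.$$
In particular, $F\asymp c-t$ on $[c/2,c]$. Also $n=k*F$ is continuous on $(0,\infty)$, so $n=e^{-t}$ everywhere on $(0,c]$. For $T=0$ we have $\mu=F$, and (5.1) follows.

For $T>0$, note that $(\nu*\nu)(z)=T^{-1}e^{-z/T}$. Hence
$$H(t):=\int\nu(z)F(t+z)dz=T^{-1}\int_{\tau>t}e^{-(\tau-t)/T}\mu(d\tau),$$
and so $\mu=H-TH'$. This gives, for $0<t<c$,
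$$\mu(t)=\int_0^{c-t}\nu(z)G(t+z)\,dz,\qquad G:=F-TF'=(1+T)F+TU.$$
The function $G$ is smooth and decreasing on $(0,c]$, with $G(c)>0$. Thus $-\mu'(t)\ge G(c)\nu(c-t)$, and (5.1) follows.

*Step 3: the sheath side.* By (4.4) and $F\asymp c-t$ near $c$, we have $N''(t)\asymp(t-c)^{-1/2}$ on $(c,b']$. Since $N(c)=1$ and $N'(c+)=0$, integration gives (5.2). ∎

### 5.2 The Energy Estimate

By Theorem 2.2 and subsection 4.1, a limit pair with edge $c$ strictly below the wall value exists. Fix one, obtained for any values of $\gamma$ and $\phi_b$, and denote it by $(\mu_*,w_*)$, with $n_*=K*\mu_*$.

Now let $b>c$ and $\gamma\ge0$ be arbitrary. Let $(\sigma,f,\phi)$ be any solution with small $\varepsilon$, and let $\mu,w,n$ be its associated objects. Put
$$\lambda=\mu-\mu_*,\qquad D=w-w_*,\qquad Q=\iint K(t-\tau)\,d\lambda\,d\lambda,\qquad X=\int_0^cw\,|\mu_*'|\,dt .$$
Then $D'=K*\lambda$ on $(0,b)$. The Fourier transform of $K$ is
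$$\hat K(\omega)=\sqrt{\pi/2}\,(i\omega)^{-1/2}(1-iT\omega)^{-1/2}.$$
Its argument lies in $[-\pi/4,\pi/4]$, so
$$(1+|\omega|)^{-\kappa}\lesssim\operatorname{Re}\hat K\asymp|\hat K|\lesssim|\omega|^{-\kappa}.$$

The kernel $K(t)+K(-t)$ is a positive superposition of the kernels $e^{-a|t|}$, and both $\mu$ and $\mu_*$ have finite energy. Hence $Q=\frac1{2\pi}\int\operatorname{Re}\hat K\,|\hat\lambda|^2d\omega\ge0$. Plancherel's formula and the Schwarz inequality give
$$\Big|\int\zeta\,K*\lambda\,dt\Big|^2\lesssim Q\int|\omega|^{-\kappa}|\hat\zeta|^2d\omega,\qquad\Big|\int\zeta\,d\lambda\Big|^2\lesssim Q\,\|\zeta\|^2_{H^{\kappa/2}}. \tag{5.3}$$
Here $\zeta$ has compact support. It has bounded variation in the first inequality and is Lipschitz in the second.

For $0<\delta<c/2$, let $r(t):=1+|t-c|/\delta$.

**Lemma 5.2.** *Let $\zeta$ have bounded variation on $[0,b]$ and be Lipschitz on $[0,c]$. Suppose that*
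$$\sup|\zeta|+\sup_{[0,c]}|\zeta'|+\operatorname{Var}_{[c,b]}\zeta+\delta^{-1}\int_c^br^{1/8}|\zeta|\,dt\le M.$$
*Then, uniformly in $\delta$,*
$$\Big|\int_0^b\zeta D'dt\Big|\lesssim M\big(\delta^{5/4-\beta/2}Q^{1/2}+\delta^{-\beta}X\big).$$

*Proof.* Let $\zeta_1=\zeta$ on $[c,b]$ and $\zeta_1=0$ outside $[c-\delta,b]$. On $[c-\delta,c]$, let $\zeta_1$ be the linear interpolation between $0$ and $\zeta(c)$, plus a multiple of a tent function. Choose the multiple so that $\int\zeta_1=0$. On that interval, $|\zeta_1|\lesssim M$ and $|\zeta_1'|\lesssim M/\delta$.

The zero mean, the weighted integral and the variation together give
$$|\hat\zeta_1(\omega)|\lesssim M\delta\min\{(\delta|\omega|)^{1/8},(\delta|\omega|)^{-1}\}.$$
So $\int|\omega|^{-\kappa}|\hat\zeta_1|^2d\omega\lesssim M^2\delta^{1+\kappa}=M^2\delta^{5/2-\beta}$, and (5.3) bounds the contribution of $\zeta_1$.

The remainder $\zeta_2=\zeta-\zeta_1$ vanishes on $[c,b]$. On $(0,c)$, (5.1) gives
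$$|\zeta_2'|\lesssim M(1+\delta^{-1}\mathbf 1_{[c-\delta,c]})\lesssim M\delta^{-\beta}|\mu_*'|.$$
Since $D=w$ on $[0,c]$ and $w(0)=0$, we get $|\int\zeta_2D'|=|\int\zeta_2'w|\lesssim M\delta^{-\beta}X$. ∎

**Proposition 5.3.** *There is a constant $A$ such that, with $\delta=A\varepsilon^{4/(5+4\beta)}$ and $\varepsilon$ small,*
$$Q+X\lesssim\delta^{5/2+\beta}. \tag{5.4}$$

*Proof.* We have $Q=\int(n-n_*)\,d\lambda$ and $n_*-e^{-t}=w_*'$. The function $w_*'$ vanishes on $(0,c]$. Fubini's theorem gives $\int w'\mu_*\,dt=X$. Therefore
$$Q+X=\int(n-e^{-t})\,d\mu-\int w_*'\,d\mu .$$
By (1.2b), the first integral equals $\sigma\varepsilon^2\int S(\phi)\phi''dx$, which we integrate by parts. For the second we use (3.4) and $w_*'\ge0$. This gives
$$Q+X\le\eta S(b)\sqrt{2w(b)}-\eta\int_0^bS'\sqrt{2w}\,dt-\eta\int_0^b\frac{Sw_*'}{\sqrt{2w}}\,dt. \tag{5.5}$$

Put $v=w_*+\delta^{5/2}$ and $\chi=\eta S(2v)^{-1/2}$. We use the tangent inequalities
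$$\sqrt{2w}\le\sqrt{2v}+\frac{w-v}{\sqrt{2v}},\qquad\frac1{\sqrt{2w}}\ge\frac1{\sqrt{2v}}-\frac{w-v}{(2v)^{3/2}}.$$
Since $S'\le0$ and $v'=w_*'\ge0$, they may be inserted in (5.5). The terms not containing $w-v$ add up to $\eta\sqrt{2v(0)}$. Thus
$$Q+X\le\eta\sqrt{2v(0)}+\chi(b)(w-v)(b)-\int_0^b\chi'(w-v)\,dt\le\sqrt2\,\eta\delta^{5/4}+\int_0^b\chi D'dt .$$

By (5.2), $\chi$ is nonincreasing and $\chi\lesssim\eta\delta^{-5/4}r^{-5/4}$ on $[c,b]$. So Lemma 5.2 applies with $M\lesssim\eta\delta^{-5/4}$, and
$$Q+X\le C\big(\eta\delta^{5/4}+\eta\delta^{-\beta/2}Q^{1/2}+\eta\delta^{-5/4-\beta}X\big),$$
with $C$ independent of $\delta$. Now $\eta\delta^{-5/4-\beta}=\sigma A^{-5/4-\beta}$, and $\sigma\asymp1$. Fix $A$ so large that the last term is at most $X/2$. Young's inequality then gives (5.4). ∎

*Proof of Assertions (i) and (ii) in Theorem 2.4.* By (5.3) and (5.4), every family of solutions with $\phi_b>c$ satisfies $\mu_\varepsilon\to\mu_*$. Suppose that two limit pairs have edges strictly below their respective wall values. Apply the preceding fact to both, with one $\phi_b$ larger than both edges. It shows that the pairs coincide. Hence $\mu_*$ and $\phi_*:=c$ depend only on $T$.

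For $\phi_b>\phi_*$, the only limit pair is $(\mu_*,w_*)$, and $\sigma_*=\int S^{-1}d\mu_*$. Section 4 then gives (ii).

For $\phi_b\le\phi_*$, no limit pair can have its edge below $\phi_b$. So every limit pair has $w\equiv0$ on $[0,\phi_b]$ by Lemma 5.1. This is (i). ∎

### 5.3 The Transition Layer

*Proof of Assertion (iii) in Theorem 2.4.* Let $\delta$ be as in Proposition 5.3. Then $\varepsilon\asymp\delta^{5/4+\beta}$, $\delta\asymp\varepsilon^q$, and $\delta^{1+\beta}\asymp\varepsilon^p$.

Let $Y$, $Y_p$ and $Y_s$ be the inverse functions of $\phi$, $\phi_p$ and $\Phi(\cdot/\varepsilon)$, so that $d_\varepsilon=Y(c)$. We set $Y=Y_p=1$ for $t<0$ and $Y_p=0$ for $t>c$. By (5.1) and (5.2),
$$|Y_p'|\gtrsim(c-t)^\beta\ \text{ on }(0,c),\qquad Y_p\asymp(c-t)^{1+\beta}\ \text{ on }[0,c], \tag{5.6}$$
$$|Y_s'|\asymp\varepsilon(t-c)^{-5/4},\qquad Y_s\lesssim\varepsilon(t-c)^{-1/4}\quad\text{on }(c,b]. \tag{5.7}$$

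*Step 1: the sheath side.* Lemma 5.2 with $\zeta=\mathbf 1_{[0,t]}$, together with (5.4), gives
$$|D(t)|\lesssim\delta^{5/2}r(t)^{9/8},\qquad c\le t\le b. \tag{5.8}$$
In particular $w\lesssim\delta^{5/2}$ on $[c,c+\delta]$. By (3.4),
$$Y(c)\gtrsim\varepsilon\delta^{-1/4}\asymp\delta^{1+\beta}. \tag{5.9}$$

Let $A_1\ge1$ be a large constant and $c_1=c+A_1\delta$. For $t\ge c_1$, (5.2) and (5.8) give $|D|\le w_*/2$. Hence
$$|Y(t)-Y_s(t)|\lesssim\varepsilon\int_t^b|D|w_*^{-3/2}d\tau\lesssim\varepsilon\delta^{-1/4}r(t)^{-13/8}\lesssim\delta\,|Y_s'(t)|, \tag{5.10}$$
with constants independent of $A_1$. In particular $Y(c_1)\lesssim\delta^{1+\beta}$.

Let $t'=\Phi(Y(t)/\varepsilon)$, so that $Y_s(t')=Y(t)$. Then (5.7) and (5.10) give $\min\{|t'-t|,\,t-c\}\lesssim\delta$. Fixing $A_1$ large, we obtain $|t'-t|\lesssim\delta$ for $t\ge c_1$. For $c\le t\le c_1$, monotonicity gives $c<t'\le c+C\delta$. Therefore
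$$|\phi(x)-\Phi(x/\varepsilon)|\lesssim\delta\quad\text{for }0\le x\le Y(c). \tag{5.11}$$

*Step 2: the plasma side.* For $-\delta\le t\le c+\delta$, let $\zeta_t$ be $S^{-1}$ times the trapezoidal function that equals $1$ on $[t,c_1]$ and vanishes outside $[t-\delta,c_1+\delta]$. Then $\|\zeta_t\|_{L^2}^2\lesssim\delta r(t)$ and $\|\zeta_t\|_{H^1}^2\lesssim\delta^{-1}$. Interpolation gives $\|\zeta_t\|_{H^{\kappa/2}}\lesssim\delta^{(1-\kappa)/2}r(t)^{3/8}$. By (5.3) and (5.4),
$$\Big|\int\zeta_t\,d\lambda\Big|\lesssim\delta^{1+\beta}r(t)^{3/8}.$$
We apply this to $\zeta_t$ and $\zeta_{t+\delta}$, and use $Y(c_1)\lesssim\delta^{1+\beta}$. For $-\delta\le t\le c$ we get
$$\sigma_*Y_p(t+\delta)-C\delta^{1+\beta}r(t)^{3/8}\le\sigma Y(t)\le\sigma_*Y_p(t-\delta)+C\delta^{1+\beta}r(t)^{3/8}. \tag{5.12}$$
The choice $t=c$ gives $Y(c)\lesssim\delta^{1+\beta}$. Together with (5.9), this proves $d_\varepsilon\asymp\varepsilon^p$.

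The choice $t=-\delta$ gives $|\sigma-\sigma_*|\lesssim\delta^{5/8+\beta}\le\delta$. Since $\beta>3/8$ and $Y_p(t-\delta)\lesssim(c-t+\delta)^\beta$, (5.12) becomes
$$Y_p(t+\delta)-C\delta(c-t+\delta)^\beta\le Y(t)\le Y_p(t-\delta)+C\delta(c-t+\delta)^\beta$$
for $0\le t\le c$.

Let $t'=\phi_p(Y(t))$. If $t'<t-\delta$, the upper bound and (5.6) give $t-t'\lesssim\delta$. If $t'>t+\delta$ and $c-t\ge2\delta$, the lower bound and (5.6) give $t'-t\lesssim\delta$. In the remaining cases $|t'-t|\le2\delta$. Therefore
$$|\phi(x)-\phi_p(x)|\lesssim\delta\quad\text{for }Y(c)\le x\le1. \tag{5.13}$$

*Step 3: matching.* Recall that $Y(c)\asymp\delta^{1+\beta}$. For $x\le Y(c)$, (5.6) gives $0\le c-\phi_p(x)\lesssim\delta$. For $x\ge Y(c)$, (5.7) gives $0<\Phi(x/\varepsilon)-c\lesssim(\varepsilon/x)^4\lesssim\delta$. Combining these bounds with (5.11) and (5.13), we obtain the second estimate in (2.4). ∎
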